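\documentclass[pra,aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{{\rm diag}}
\def\ra{\rangle}
\def\la{\langle}
\begin{document}
\title{Exact transitionless expansions in optical Gaussian beam traps
and their minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In a single-beam optical trap one control, the laser intensity, sets both the
longitudinal and the radial frequency, and their ratio $\kappa$ is fixed. We find
how much time it costs to expand such a trap with no final excitation in any
direction. In the harmonic approximation, with the intensity kept between its
initial and final values, the minimal time exceeds the one-dimensional limit by a
relative amount $O(\kappa^{-2})$, uniformly for all frequency reductions by a factor
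of two or more. The exponent is optimal, and for moderate expansions the excess
vanishes exactly at a discrete set of waists. We also give an exact five-step
protocol in closed form, with a nonperturbative bound on its fidelity in the full
Gaussian potential. For rubidium-87 and a 10 $\mu$m waist it lowers the longitudinal
frequency from 2500 to 250 Hz in 0.212 ms, within 4\% of the harmonic limit, with
fidelity above 0.9999.
\end{abstract}
\maketitle

\section{Introduction: expanding a trap with a single control}

Opening the trap is a standard way to cool or dilute a cloud of atoms. A slow opening
preserves the level populations, and shortcuts to adiabaticity reach the same final
populations much sooner \cite{Ch10,RMP}. For a one-dimensional (1D) harmonic trap of
bounded frequency the fastest shortcut is known. Salamon {\it et al.} found a protocol
with three frequency jumps \cite{Salamon}. More jumps are needed for large expansions
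\cite{SSL,Boldt}, and Stefanatos gave the complete solution \cite{Stef}, whose duration
grows logarithmically with the expansion ratio \cite{StefPRE}.

A three-dimensional (3D) harmonic trap poses no new problem if its frequencies can be
set independently. In the focus of one Gaussian beam they cannot. Torrontegui
{\it et al.} \cite{Tor} designed the intensity for the longitudinal motion and computed
the resulting 3D fidelity. Their best method, invariant-based inverse engineering,
succeeds as long as the radial motion stays adiabatic, and their bang-bang protocol
fails because it is mistimed for the radial motion. Later work reduced the anharmonic
error in a 1D Gaussian well \cite{Lu} and designed a common control numerically for
the modes of an ion chain \cite{Palmero}. Closest to our problem, Sagi {\it et al.}
\cite{Sagi} have constructed intensity sequences that return several tweezer modes
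exactly to the original trap after a dark interval. They prove global time optimality
for one mode, and optimality within a two-pulse family in the multimode case.

The oscillator equation is also the equation of a wave in a layered medium, so a
transitionless protocol is an antireflection coating in time \cite{Pacheco}. We borrow
quarter-wave and half-wave layers from that subject \cite{Macleod}. In this analogy the
three-jump protocol is Bramham's transformer \cite{Bramham}, and Monzon's
dual-frequency transformer \cite{Monzon} already shows that two modes can be matched
exactly. To our knowledge, these works do not determine how much time the second mode
costs when all bounded controls are allowed.

In this paper we answer that question. After setting up the model
(Section \ref{model}), we give an exact five-step protocol in which the cloud never
exceeds its final size (Section \ref{proto}). The main result, in Section \ref{time},
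is that the relative cost of the radial motion is at most of order
$(\lambda/w_0)^2$, where $\lambda$ is the wavelength and $w_0$ the waist, and that this
order is sharp. Section \ref{full} bounds the fidelity of the five-step protocol in the
actual potential, and Section \ref{dao} discusses what remains open. The longer proofs
are in the appendices. All numbers quoted are evaluations of closed formulas.

\section{The model\label{model}}

As in Ref. \cite{Tor}, we consider noninteracting atoms of mass $m$, neglect gravity,
and take the paraxial dipole potential
\beq
V=V_0(t)\left[1-\frac{e^{-\rho/(1+s)}}{1+s}\right],\qquad
\rho=\frac{2r^2}{w_0^2},\quad s=\frac{z^2}{z_R^2},
\label{V}
\eeq
where $z_R=\pi w_0^2/\lambda$ and $V_0$ is proportional to the intensity. Until
Section \ref{full} we use its harmonic part $V_0(\rho+s)$, whose radial and
longitudinal frequencies obey
\beq
\omega_R(t)=\kappa\,\omega_z(t),\qquad \kappa=\sqrt2\,\pi w_0/\lambda .
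\eeq
The paraxial regime requires $\kappa\gtrsim2\sqrt2$, and we assume $\kappa\ge2$
throughout.

The longitudinal frequency is to be lowered from $\omega_0$ to $\omega_f$. We measure
time in units of $1/\omega_0$ and write
$$
\omega=\omega_z/\omega_0,\qquad u=\omega^2,\qquad
\eps=\omega_f/\omega_0=\gamma^{-2},\qquad
A=\tfrac12(\gamma+\gamma^{-1}),\qquad B=\tfrac12(\gamma-\gamma^{-1}).
$$
A protocol is any measurable function $u$ on $[0,T]$ with
\beq
\eps^2\le u(t)\le1 ,
\label{adm}
\eeq
preceded by $u=1$ and followed by $u=\eps^2$. Thus the trap is always attractive and no
extra laser power is needed.

Each mode has a transfer matrix $M$, with $M(0)=1$ and
\beq
\dot M=k\begin{pmatrix}0&1\\-u&0\end{pmatrix}M,\qquad
MM^T=\begin{pmatrix}y&c\\c&K\end{pmatrix},
\label{M}
\eeq
where $k=1$ for the longitudinal mode and $k=\kappa$ for the radial one. We call the
scaled second moments $(y,c,K)$ the state of the mode \cite{Salamon,Stef}. They satisfy
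\beq
\dot y=2kc,\qquad \dot c=k(K-uy),\qquad \dot K=-2kuc,\qquad yK-c^2=1 .
\label{mom}
\eeq
The function $b=\sqrt y$ is the scaling factor of the Ermakov equation. Every
eigenstate of the initial trap evolves into the corresponding eigenstate of the final
trap exactly when $b(T)=\gamma$ and $\dot b(T)=0$ \cite{Ch10}, that is, when the
protocol takes
\beq
(y,c,K)=(1,0,1)\quad\hbox{to}\quad(\gamma^2,0,\gamma^{-2}).
\label{goal}
\eeq
Let $T_{1D}$ be the least time in which Eq. (\ref{goal}) can be achieved for $k=1$, and
$T_{3D}$ the least time in which one protocol achieves it for both $k=1$ and
$k=\kappa$. The minima are attained, because the controls (\ref{adm}) form a weakly
compact set and weak convergence of controls implies uniform convergence of
trajectories.

A step of constant frequency $\omega$ and duration $\tau$ has the matrix
\beq
\begin{pmatrix}\cos k\omega\tau&\omega^{-1}\sin k\omega\tau\\
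-\omega\sin k\omega\tau&\cos k\omega\tau\end{pmatrix}.
\label{step}
\eeq
If the phase $k\omega\tau$ is a multiple of $\pi$, this is $\pm1$ and the mode does not
notice the step. We denote steps at $\omega=\eps$ by $X$ and steps at $\omega=1$ by $Y$.

\section{Expansion protocols\label{proto}}

\subsection{Three jumps}

The protocol of Ref. \cite{Salamon} is an $X$ step followed by a $Y$ step, both with
longitudinal phase $\varphi$. The phase and the total duration are
\beq
\varphi=\arcsin\frac1{2A},\qquad T_S=(1+\gamma^2)\varphi .
\label{TS}
\eeq
The radial phases are both $\kappa\varphi$. The final radial squeezing $\beta\ge0$ is
defined by $e^\beta=\|G\|$, where $G=\diag(\gamma^{-1},\gamma)M$. Multiplying two
matrices (\ref{step}) gives $G_{12}+G_{21}=0$ and
$G_{11}-G_{22}=2B(4A^2\sin^2\kappa\varphi-1)$. Since
$4\sinh^2\beta=(G_{11}-G_{22})^2+(G_{12}+G_{21})^2$,
\beq
\sinh\beta=B\left|\frac{\sin^2\kappa\varphi}{\sin^2\varphi}-1\right| .
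\label{beta}
\eeq
Setting $\kappa=1$ confirms that the longitudinal mode ends unexcited. The radial mode
does so only for
\beq
\kappa=n\pi/\varphi\pm1,\qquad n=1,2,\dots,
\label{magic}
\eeq
which is the length condition of a dual-frequency transformer \cite{Monzon}.

\subsection{Five steps\label{five}}

To treat a general waist, replace each of the three jumps by a radial quarter period at
the geometric mean frequency. For $\kappa\ge3$ put
\beq
\chi=\frac{\pi}{2\kappa},\qquad \zeta=A\cos\chi+i\sin\chi,\qquad
\theta=\arcsin\frac1{2|\zeta|}-\arg\zeta ,
\label{theta}
\eeq
and apply the sequence
\beq
\begin{array}{l|ccccc}
\hbox{frequency }\omega\;&\;\gamma^{-1}\;&\;\gamma^{-2}\;&\;\gamma^{-1}\;&\;1\;&\;\gamma^{-1}\\ \hline
\hbox{duration}&\gamma\chi&\gamma^2\theta&\gamma\chi&\theta&\gamma\chi
\end{array}
\label{seq}
\eeq
Here $\theta\ge0$ because $\sin\chi\le1/2$. {\it For every $\gamma>1$ and $\kappa\ge3$
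this protocol satisfies Eq. (\ref{goal}) for both modes, and $1\le y\le\gamma^2$ for
both modes at all times.}

For the radial mode, each odd step exchanges the states $(1,0,1)$ and
$(\gamma^2,0,\gamma^{-2})$, with $y$ varying monotonically. The mode is therefore
stationary during the even steps, and it ends in the desired state for any $\theta$.

For the longitudinal mode, use the phase $\int\omega\,dt$ as independent variable.
Equations (\ref{mom}) are then invariant under reversal of this variable combined with
$\omega\to\eps/\omega$ and $(y,c,K)\to(\gamma^2K,c,y/\gamma^2)$. This symmetry preserves
the sequence (\ref{seq}) and exchanges the two states in Eq. (\ref{goal}). It is thus
enough to show that it fixes the state in the middle of the third step. With
$$
E=\tfrac12(\gamma K+y/\gamma),\qquad h=\tfrac12(\gamma K-y/\gamma),
$$
we must show that $h=0$ there.

A step of phase $\vartheta$ at $\omega=\gamma^{-1}$ conserves $E$ and multiplies $h+ic$
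by $e^{2i\vartheta}$. A step at $\omega=\gamma^{-2}$ acts in the same way on
$\tilde E=AE+Bh$ and $\tilde h+ic$, where $\tilde h=Ah+BE$. Starting from
$(E,h,c)=(A,B,0)$, after two steps we have
$$
\tilde E=A^2+B^2\cos2\chi=2|\zeta|^2-1,\qquad
\tilde h+ic=2B\cos\chi\;\zeta e^{2i\theta}.
$$
Since $h=A\tilde h-B\tilde E$, half of the third step leads to
\beq
h_{mid}={\rm Re}\,[\zeta(\tilde h+ic)]-B\tilde E\cos\chi
=B\cos\chi\left[1-4\,({\rm Im}\,\zeta e^{i\theta})^2\right],
\eeq
which vanishes by Eq. (\ref{theta}). Moreover, the argument of the rotating complex
number stays in $[0,\pi/3]$ during the first two steps, because $\chi\le\pi/6$ and
$\theta+\arg\zeta\le\pi/6$. During the third step it stays within $\chi$ of $\pi/2$.
By the symmetry, $c\ge0$ throughout, so $y$ increases from 1 to $\gamma^2$. This proves
the claim.

Finally, ${\rm Im}\,\zeta e^{i\varphi}=\frac12\cos\chi+\cos\varphi\sin\chi\ge\frac12$,
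so $\theta\le\varphi$ and the duration is
\beq
T_5=(1+\gamma^2)\theta+\frac{3\pi\gamma}{2\kappa}\le T_S+\frac{3\pi\gamma}{2\kappa}.
\label{T5}
\eeq
At $\kappa=3$ we have $\theta=0$ and recover the bang-bang protocol of Ref. \cite{Tor}.
As $\kappa\to\infty$ we recover the three-jump protocol.

\section{Minimal longitudinal and 3D times\label{time}}

\subsection{Longitudinal motion\label{oneD}}

We use the following result of Stefanatos (Ref. \cite{Stef}, Lemma 3 and Theorem 2,
with $u_1=\eps^2$ and $u_2=1$). A time-optimal 1D protocol consists of $N\ge1$ strokes,
each an $X$ step followed by a $Y$ step. There is a number $p\in(0,1/2)$ such that
$c/y=p$ at every switch from $X$ to $Y$ and $c/y=-p$ at every switch from $Y$ to $X$.
Consecutive switches occur at different values of $y$. All $X$ steps but the first, and
all $Y$ steps but the last, have durations
\beq
\tau_X=\eps^{-1}\arctan(\eps/p),\qquad \tau_Y=\pi-\arctan(1/p).
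\label{tau}
\eeq
For $N=1$ this is the three-jump protocol.

We also need elementary bounds on $T_{1D}$ for $\eps\le1/2$. For $1\le g\le2$, let
$Q(g)$ be a quarter period at $\omega=1$ followed by a quarter period at $\omega=1/g$.
It has the matrix $-\diag(g,1/g)$ and lasts at most $3\pi/2$. Then
$\lceil\log_2\gamma\rceil\le2\log_2\gamma$ such pairs achieve Eq. (\ref{goal}).
On the other hand, Eq. (\ref{M}) shows that $\ln\|M\|$ grows at a rate at most
$(1-u)/2$. Hence
\beq
2\ln\gamma\le T_{1D}\le3\pi\log_2\gamma .
\label{log}
\eeq

\subsection{The cost of the radial motion}

Clearly $T_{3D}\ge T_{1D}$. Equation (\ref{T5}) suggests an excess of order $1/\kappa$,
the radial time scale. The true excess is smaller. {\it There is an absolute constant
$C$ such that, for all $\omega_0/\omega_f\ge2$ and all $\kappa\ge2$,}
\beq
T_{1D}\le T_{3D}\le\left(1+\frac{C}{\kappa^2}\right)T_{1D}.
\label{main}
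\eeq
In particular, an exact 3D expansion takes a time of order $\ln(\omega_0/\omega_f)$ at
any fixed waist. The quintic inverse-engineering protocol of Ref. \cite{Tor} needs a
time of order $\omega_0/\omega_f$ just to keep the trap attractive.

Equation (\ref{main}) is proved in Appendix \ref{apa}. The idea is to expand the radial
mode near the instants at which the 1D optimum switches from $X$ to $Y$. The intensity
can be raised just before such a switch and lowered just after it. A rearrangement over
a time of order $1/\kappa$ that preserves $\int u\,dt$ has an effect of order one on the
radial mode, but only of order $1/\kappa^2$ on the longitudinal one. The rest of the
protocol is made of whole radial half periods.

A converse is proved in Appendix \ref{apb}. {\it Let $1<\omega_0/\omega_f\le14$. Then
$T_{1D}=T_S$, and there is $\Delta_0>0$, depending only on $\gamma$, such that for all
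$\kappa\ge2$}
\beq
T_{3D}-T_{1D}\ge\min\left\{\Delta_0,\;\frac{\eps^2\beta}{2\kappa^2}\right\},
\label{lower}
\eeq
{\it with $\beta$ given by Eq. (\ref{beta}).} Along $\kappa=n\pi/\varphi$ we have
$\beta=\ln\gamma$, so $\kappa^{-2}$ in Eq. (\ref{main}) cannot be replaced by any
function that decays faster. It also follows that, in this range, {\it $T_{3D}=T_{1D}$
if and only if Eq. (\ref{magic}) holds.} For $\omega_0/\omega_f=10$ and
$\lambda=1060$ nm, one such waist is $10.04$ $\mu$m.

\section{Full 3D potential\label{full}}

We now restore the anharmonic terms and the radial-longitudinal coupling. Let
$F=|\la\Phi_f|U|\Phi_0\ra|$, where $\Phi_0$ and $\Phi_f$ are the exact ground states of
the initial and final potentials (\ref{V}), and $U$ is the exact evolution under the
five-step protocol. This is the 3D fidelity used in Ref. \cite{Tor}. Define
$$
\eta=\frac{\hbar}{m\omega_0w_0^2},\qquad
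\alpha_1=\sqrt6\Big(1+\frac1\kappa\Big)+\frac{\sqrt{105}}{4\kappa^2},\qquad
\alpha_2=4+\frac2{\kappa^2}+\Big(2+\frac5\kappa\Big)^2,
$$
$$
J_1=(1+\gamma^2)\theta+\tfrac38\gamma\chi(3\gamma^2+2+3\gamma^{-2}),\qquad
J_2=2\gamma^2\theta+\tfrac32\gamma\chi(1+\gamma^2),\qquad J_3=\gamma^2T_5 .
$$
Appendix \ref{apc} shows that, {\it if $\eta(\alpha_1+\alpha_2)\le2\eps$, then}
\beq
\arccos F\le\eta\left[\sqrt6\Big(J_1+\frac{J_2}{\kappa}\Big)
+\frac{\sqrt{105}\,J_3}{4\kappa^2}\right]
+\sum_{\omega=1,\eps}\arcsin\frac{\eta\alpha_1}{2\omega-\eta\alpha_2}.
\label{F}
\eeq
No higher-order terms are dropped. At fixed longitudinal frequencies and wavelength,
$1-F=O(w_0^{-4})$ while the duration tends to $T_S$.

\begin{table}[h]
\caption{\label{tab}Five-step protocol for rubidium-87, $\omega_0/2\pi=2500$ Hz and
$\lambda=1060$ nm. The last column is a lower bound on the duration $t_f$ of the
quintic protocol of Ref. \cite{Tor} in an attractive trap. It follows from requiring
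$u\ge0$ at $t=0.4\,t_f$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\omega_f/2\pi$ (Hz)&$w_0$ ($\mu$m)&$\kappa$&$\theta$&duration (ms)&$1-F$&quintic (ms)\\
\hline
250&10&41.91&0.2702&0.212&$<7\times10^{-5}$&$>0.34$\\
250&3&12.57&0.2211&0.230&$<2.1\times10^{-2}$&$>0.34$\\
25&10&41.91&0.0918&0.662&$<10^{-2}$&$>2.4$
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} evaluates Eqs. (\ref{T5}) and (\ref{F}) for parameters of
Ref. \cite{Tor}. In the first row the five steps last 7.5, 172.0, 7.5, 17.2 and
7.5 $\mu$s, and the limit $T_{1D}$ corresponds to 0.204 ms. In all three rows the
expansion ends sooner than the shortest attractive quintic protocol. For 25 Hz and a
3 $\mu$m waist the condition on $\eta$ fails, and we obtain no bound.

\section{Discussion and outlook\label{dao}}

Radial adiabaticity, which limits the method of Ref. \cite{Tor}, is not necessary. In
the harmonic regime the intensity alone expands both modes exactly, and a second control
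for the radial frequency could shorten the minimal time only by a fraction of order
$(\lambda/w_0)^2$.

We have not evaluated the constant $C$. The protocols behind Eq. (\ref{main}), like the
three-jump protocol, can stretch the cloud radially well beyond its final size. They
establish the harmonic speed limit, and the guarantee (\ref{F}) is for the five-step
protocol only. It remains open to find the minimal time under a bound on the cloud size,
and to extend Eq. (\ref{lower}) to optima with several strokes. Finite switching times,
calibration errors, elliptical beams and interactions are not treated here.

\appendix

\section{Upper bound on the 3D time\label{apa}}

Throughout this appendix $\eps\le1/2$, and all constants are independent of $\eps$ and
$\kappa$.

\subsection{Uniform properties of the 1D optimum}

Fix a time-optimal 1D protocol. We first show that there are positive constants
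$p_0,t_0,t_1,g_0$ such that
\beq
p\ge p_0,\qquad t_0\le\hbox{duration of each step}\le t_1,\qquad \gamma^{1/N}\le g_0 .
\label{unif}
\eeq

A step conserves $K+\omega^2y$, which at a switch equals $(p^2+\omega^2)y+1/y$. The
distinct values of $y$ at the two ends of an inner step therefore have product
$1/(p^2+\omega^2)$. So the values $y_1,\dots,y_N$ at the switches from $X$ to $Y$ form a
geometric sequence of ratio $(p^2+1)/(p^2+\eps^2)$. We have $y\ge1$ on the first step
and $y\le\gamma^2$ on the last, so $1\le y_i\le\gamma^2$. If $N\ge2$ the ratio is thus at
most $1/\eps$, which gives
\beq
p^2\ge\eps\qquad(N\ge2).
\label{pe}
\eeq
This argument holds for any $\eps<1$.

No step contains a whole period $\pi/\omega$ of the state, since that period could be
deleted. On the first step $y=1+(\gamma^4-1)\sin^2\eps t$, so at its end
$p=c/y\le\eps\cot\eps t$. Hence this step lasts at most $\tau_X$. The ratio $v=c/y$ obeys
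$\dot v=y^{-2}-u-v^2$, so the first step lasts at least $p$ and the last at least
$\arctan p$. All durations therefore lie between $\arctan p$ and $\max(\pi,\tau_X)$, and
$\tau_X\le1/p$. By Eq. (\ref{step}), an $X$ step has norm at most $1+\tau_X$ and a $Y$
step has norm 1, so
\beq
\gamma\le(1+\tau_X)^N .
\label{norm}
\eeq
It only remains to bound $p$ from below.

If $N\ge2$, Eqs. (\ref{log}) and (\ref{norm}) give
$N\tau_X/2\le T_{1D}\le3\pi N\log_2(1+\tau_X)$, so $\tau_X$ is bounded. By
Eq. (\ref{pe}), $\eps/p\le1$, whence $\tau_X\ge\pi/(4p)$ and $p$ is bounded below.
If $N=1$, then $\gamma=(1+\gamma^2)\sin\varphi\le T_{1D}\le3\pi\log_2\gamma$. This
confines $\gamma\ge\sqrt2$ to a compact interval, on which the value of $p$ for the
three-jump protocol is continuous and positive. Equation (\ref{unif}) follows.

\subsection{Large aspect ratios}

Let $g=\gamma^{1/N}$ and $\ell=\pi/\kappa$. We shall replace each stroke by a sequence
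that leads to the same longitudinal state, has the radial matrix $\pm\diag(g,1/g)$, and
is longer by $O(\ell^2)$. The new protocol then satisfies Eq. (\ref{goal}) for both
modes. Since $N\le T_{1D}/(2t_0)$, this proves Eq. (\ref{main}) for $\kappa$ above a
constant $\kappa_0$.

Because $g\le g_0$, a bounded number of pairs $Q$, with their durations divided by
$\kappa$, form a block $\hat Q$ with radial matrix $\pm\diag(g,1/g)$ and duration
$d_0\le C_0\ell$. We choose below a large integer $n$, then a larger constant $L$, and
finally $\kappa_0$.

Put the switch of the stroke at $t=0$, so that the stroke occupies $[-\tau,\tau']$.
Let $a$ be the smallest number $\ge L\ell$ for which $\tau-a$ is a nonnegative multiple
of $\ell/\eps$. Let $a'\in[(n-2)\ell,(n-1)\ell)$ be such that $\tau'-a'$ is a nonnegative
multiple of $\ell$. Both exist for large $\kappa$ by Eq. (\ref{unif}), and
$a<L\ell+\ell/\eps$. We keep the two parts of the stroke outside $[-a,a']$, whose radial
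matrices are $\pm1$.

Replace the window $[-a,a']$ by a step of frequency $\omega_1$ and duration $d_1$, then
$\hat Q$, then a step of frequency $\omega_2$ and duration $d_2$. The free parameters are
the added time $\Delta\in[-\ell,\ell]$ and $\omega_2\in[1/2,1]$. The others are
\beq
d_2=\frac{n\ell}{\omega_2},\qquad d_1=a+a'+\Delta-d_0-d_2,\qquad
\omega_1=\frac{j\ell}{d_1},\qquad j=\lceil\eps a/\ell\rceil\le L+2 .
\eeq
The two steps have radial phases $j\pi$ and $n\pi$, so the radial matrix is the required
one for all $(\Delta,\omega_2)$. From the definitions,
\beq
0\le a-d_1\le(n+3+C_0)\ell,\qquad 0\le(\omega_1-\eps)d_1\le\ell+\eps(a-d_1).
\label{d1}
\eeq
Given $n$, we take $L$ so large that $d_1\ge a/2$ and $\omega_1\le\eps+1/10$. The
constraint (\ref{adm}) then holds.

Let $I=\int(u-\eps^2)dt$ over a window, and let $\delta$ denote the change in a quantity
from the old window to the new one. Then
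$$
\delta I=(\omega_1^2-\eps^2)d_1+\int_{\hat Q}(u-\eps^2)dt
+(\omega_2^2-\eps^2)d_2-(1-\eps^2)a' .
$$
At $\omega_2=1$ we have $\delta I\ge(1-\eps^2)(n\ell-a')\ge3\ell/4$. At $\omega_2=1/2$,
Eq. (\ref{d1}) gives
$$
\delta I\le\left[\eps\big(2\eps+\tfrac1{10}\big)+2\big(\tfrac14-\eps^2\big)
-(1-\eps^2)\right]n\ell+C_1\ell\le\big(C_1-\tfrac n5\big)\ell ,
$$
where $C_1$ depends only on $C_0$. We fix $n$ so that this is at most $-\ell$.

Now consider the longitudinal mode. Its equations of motion are linear, so we may divide
the state by the value $y_i\ge1$ at the original switch. The state there becomes
$(1,p,K_s)$ with $K_s=p^2+y_i^{-2}\le5/4$. For both windows,
\beq
I=O(\ell),\qquad \int|t|\,(u-\eps^2)\,dt=O(\ell^2).
\label{moments}
\eeq
Indeed, the first new step contributes $O(\ell)$ to $I$ by Eq. (\ref{d1}), and at most
$\omega_1^2d_1a\le2j^2\ell^2$ to the second integral. All other contributions come from
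times $t=O(\ell)$.

Pass to the interaction picture of the $X$ flow, referred to $t=0$. For $|t|\le t_1$
the perturbation is $u-\eps^2$ times a linear map that differs by $O(|t|)$ from
$(y,c,K)\mapsto(0,-y,-2c)$. The terms of the Dyson series beyond first order sum to
$O(I^2)$. By Eq. (\ref{moments}), a window that ends at $t_e=O(\ell)$ therefore ends in
the state
$$
(1,p,K_s)+t_e\,(2p,\;K_s-\eps^2,\;-2\eps^2p)+I\,(0,-1,-2p)+O(\ell^2).
$$
Here $t_e=a'$ for the old window and $t_e=a'+\Delta$ for the new one. Subtracting,
\beq
\delta y=2p\,\Delta+O(\ell^2),\qquad \delta(K+\eps^2y)=-2p\,\delta I+O(\ell^2),
\label{mis}
\eeq
uniformly on the rectangle of parameters $(\Delta,\omega_2)$.

Both differences are continuous on the rectangle. Since $p\ge p_0$, for large $\kappa$
the first has opposite signs on the sides $\Delta=\pm\ell$, and the second has opposite
signs on the sides $\omega_2=1/2$ and $\omega_2=1$. By the Poincar\'e--Miranda theorem
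\cite{Kulpa}, two such functions have a common zero. At that point $y$ and $K$ agree
with their old values. So does $c$, because $yK-c^2$ is conserved and $c=p+O(\ell)>0$
for both windows. Finally, $\delta y=0$ in Eq. (\ref{mis}) forces $\Delta=O(\ell^2)$, as
required.

\subsection{Bounded aspect ratios}

For $2\le\kappa\le\kappa_0$ it suffices, by Eq. (\ref{log}), to show that
$T_{3D}=O(\ln\gamma)$. This follows by repetition if, for every $g\in[1,2]$, both modes
can be given the matrix $\diag(g,1/g)$ in a bounded time. We use the standard
controllability argument for recurrent flows \cite{JS}, with steps at $\omega=1/2$ and
$\omega=1$.

Let $\sigma_\pm$ be the $2\times2$ raising and lowering matrices. The generators of the
two steps on $SL(2,\mathbb R)\times SL(2,\mathbb R)$ span the pairs
$(\sigma_\pm,\kappa\sigma_\pm)$. Double commutators give
$(\sigma_\pm,\kappa^3\sigma_\pm)$, so for $\kappa>1$ the whole Lie algebra is generated.
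Under this rank condition there is a step sequence with positive durations at which the
endpoint, as a function of the durations, has full rank \cite{Krener}. The endpoints of
nearby full-rank sequences fill an open set.

Each of the two flows has compact closure, so a step of negative duration can be
approximated by steps of positive duration. The reachable pairs are therefore dense in the
group. Hence any target is reached exactly by a full-rank sequence followed by a suitable
second sequence. By the implicit function theorem, small changes of the durations then
serve all nearby values of $(\kappa,g)$. Compactness of $[2,\kappa_0]\times[1,2]$ gives a
uniform time bound and completes the proof of Eq. (\ref{main}).

\section{Lower bound on the 3D time\label{apb}}

Let $\gamma^2\le14$. Then $T_S\le(1+\gamma^2)\tan\varphi<\sqrt{1+\gamma^2}<3.88$. A 1D
optimum with $N\ge2$ would have $\eps\le p^2\le1/4$ by Eq. (\ref{pe}). Since
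$\tau_X+\tau_Y$ decreases with both $p$ and $\eps$, it would last at least
$4\arctan\frac12+\pi-\arctan2>3.88$. The three-jump protocol is therefore the unique 1D
optimum. We mark its quantities with an asterisk.

Take a time-optimal 3D protocol, let $\Delta=T_{3D}-T_{1D}$, and let $(y,c,K)$ be its
longitudinal state. We claim that $c>0$ on $(0,T_{3D})$ if $\Delta$ is less than some
$\Delta_0(\gamma)>0$. For $(t_e,\omega)=(0,1)$ or $(T_{3D},\eps)$, variation of constants
in Eq. (\ref{mom}) gives
$$
c(t)=\int_{t_e}^t[\omega^2-u(\tau)]\left[y(\tau)\cos2\omega(t-\tau)
+\frac{c(\tau)}{\omega}\sin2\omega(t-\tau)\right]d\tau .
$$
The second bracket is positive within a distance from $t_e$ that depends only on
$\gamma$. An optimal protocol neither starts with an interval of $u=1$ nor ends with one
of $u=\eps^2$, since both modes would be at rest there. So $c>0$ in these two
neighborhoods, apart from the endpoints. If the claim failed, there would be 1D
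transitionless protocols with durations tending to $T_{1D}$ and with $c\le0$ somewhere
outside the neighborhoods. A weak limit would be a 1D optimum with $c\le0$ at an interior
time. This is impossible, because $c_*>0$ there.

Assume then that $\Delta<\Delta_0$, and use $y\in[1,\gamma^2]$ as independent variable,
with a prime for $d/dy$. We have $K'=-u$ and $t'=1/(2c)$, where $c^2=yK-1$. The boundary
values of $K$ and Eq. (\ref{adm}) give
$$
K\le K_*=\min\{1-\eps^2(y-1),\;\eps+\gamma^2-y\}.
$$
Put $D=K_*-K\ge0$, so that $D'=u-u_*$. The density of the lost time is
\beq
\mu:=t'-t_*'=\frac{yD}{2cc_*(c+c_*)}\ge\frac{yD}{4cc_*^2}\ge\frac{yD}{4c_*^3},
\qquad\int\mu\,dy=\Delta .
\label{mu}
\eeq

Define $S=D/(2c_*)\ge0$. It vanishes at both ends, where $D$ vanishes at least linearly
and $c_*^2$ has simple zeros. Its derivative is
$$
S'=(u-u_*)t_*'-R,\qquad R=\frac{D\,(K_*-u_*y)}{4c_*^3}.
$$
Since $K_*\le1\le y$, Eq. (\ref{mu}) gives $|R|\le\mu$. Thus $|S'|\le t'$, that is,
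$|dS/dt|\le1$. Also $c_*/y\le\sqrt{y-1}/y\le1/2$, so $St'=D/(4cc_*)\le\mu/2$. The graph of
$S(t)$ lies above a triangle of height $\max S$ and unit slopes, and therefore
\beq
(\max S)^2\le\int S\,dt\le\Delta/2 .
\label{S}
\eeq

Let $M$ now be the radial matrix, and set
$\tilde M=\big(\begin{smallmatrix}1&0\\ \kappa S&1\end{smallmatrix}\big)M$, which equals
$M$ at both ends. Differentiating,
$$
\tilde M'=\left[\kappa t_*'\begin{pmatrix}0&1\\-u_*&0\end{pmatrix}+P\right]\tilde M,
\qquad
P=\begin{pmatrix}-\kappa^2St'&\kappa\mu\\
-\kappa(u\mu+R)-\kappa^3S^2t'\;&\kappa^2St'\end{pmatrix}.
$$
With $x=\kappa^2\Delta/2$ and $\kappa\ge2$, Eqs. (\ref{mu}) and (\ref{S}) yield
$$
\int\|P\|\,dy\le x+4x/\kappa+x^{3/2}\le3x+x^{3/2}.
$$
The first term of the generator produces the radial matrix $M_*$ of the three-jump
protocol, and $\|M_*^{\pm1}\|\le1/\eps$ by Eq. (\ref{step}). The matrix
$Z=M_*^{-1}\tilde M$ starts at 1 and obeys $Z'=M_*^{-1}PM_*Z$. At the end $M$ is
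$\diag(\gamma,1/\gamma)$ times a rotation, so $\|Z\|=e^\beta$. Gr\"onwall's inequality
gives
$$
\eps^2\beta\le3x+x^{3/2}.
$$
If $x\le1$, it follows that $x\ge\eps^2\beta/4$. If $x>1$ the same holds, because
$e^\beta\le\gamma^3$ makes $\eps^2\beta<1$. This proves Eq. (\ref{lower}).

\section{Nonperturbative treatment of the anharmonic terms\label{apc}}

Write the exact Hamiltonian as $H=H_{har}-W$. Apply $1-x\le e^{-x}\le1-x+x^2/2$ to
Eq. (\ref{V}), together with $1-s\le(1+s)^{-1}\le1-s+s^2$ and $(1+s)^{-2}\ge1-2s$.
This gives, in all of space,
$$
0\le W\le V_0\left(\rho^2/2+2\rho s+s^2\right),\qquad
V_0=\hbar\omega_0\,u\kappa^2/(4\eta).
$$
Let $\psi(t)$ be the harmonic evolution of the harmonic ground state, and let $y_R$ and
$y_z$ be the values of $y$ for the two modes. Under $|\psi|^2$ we have
$\rho=2\eta y_R\xi_1/\kappa$ and $s=\eta y_z\xi_2^2/\kappa^2$, where $\xi_1$ is a unit
exponential variable and $\xi_2$ an independent standard normal one. The means of
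$\xi_1^4$, $\xi_1^2\xi_2^4$ and $\xi_2^8$ are 24, 6 and 105. So, with energies in units of
$\hbar\omega_0$,
\beq
\|W\psi\|\le\eta u\left[\sqrt6\Big(y_R^2+\frac{y_Ry_z}{\kappa}\Big)
+\frac{\sqrt{105}\,y_z^2}{4\kappa^2}\right].
\label{W}
\eeq

The angle $\angle(\psi_1,\psi_2)=\arccos|\la\psi_1|\psi_2\ra|$ is a unitarily invariant
metric on states. Hence
\beq
\arccos F\le\angle(\Phi_0,\psi(0))+\angle(U\psi(0),\psi(T_5))+\angle(\psi(T_5),\Phi_f).
\label{tri}
\eeq
The unit vector $U(t,0)^\dagger\psi(t)$ moves at speed $\|W\psi\|$, so the middle term is
at most $\int\|W\psi\|dt$. On the even steps $y_R=1/\omega$. On the odd steps
$y_R=\cos^2\vartheta+\gamma^2\sin^2\vartheta$, with $\vartheta$ sweeping $[0,\pi/2]$
uniformly. Integration gives
$$
\int uy_R^2\,dt=J_1,\qquad\gamma^2\!\int uy_R\,dt=J_2,\qquad\gamma^4\!\int u\,dt=J_3 .
$$
Since $y_z\le\gamma^2$ by Section \ref{five}, we obtain the first term of Eq. (\ref{F}).

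The protocol is exact for $H_{har}$, so each outer term of Eq. (\ref{tri}) compares the
harmonic and exact ground states of a static trap, with $\omega=1$ or $\eps$. For such a
trap Eq. (\ref{W}) reads $\|(H-E_0)\psi\|\le\eta\alpha_1$, where
$E_0=\omega(\kappa+1/2)$. We work among the axially symmetric states that are even in $z$,
which include both ground states. The next harmonic level there is $E_1=E_0+2\omega$.

To bound the corresponding level of $H$, let $q=\rho+s$ and $f=1/(1+q)$. From
$e^{-x}\le1/(1+x)$ we get $V\ge V_0q/(1+q)=V_0[qf^2+(1-f)^2]$. For a normalized $\Phi$,
integration by parts gives the usual localization identity, and hence
$$
\|\nabla(f\Phi)\|^2=\|f\nabla\Phi\|^2-\la\Phi|f\nabla^2f|\Phi\ra
\le\|\nabla\Phi\|^2+\nabla^2q ,
$$
where $\nabla^2q=(8+4/\kappa^2)/w_0^2$. Therefore
$$
\la\Phi|H|\Phi\ra\ge\la f\Phi|H_{har}|f\Phi\ra+V_0\|(1-f)\Phi\|^2-\eta(4+2/\kappa^2).
$$
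If $\Phi$ is orthogonal to $f\psi$, the first term is at least $E_1\|f\Phi\|^2$. Because
$\|f\Phi\|+\|(1-f)\Phi\|\ge1$, the first two terms then add up to at least
$$
\frac{E_1V_0}{E_1+V_0}\ge E_1-\frac{E_1^2}{V_0}=E_1-\eta(2+5/\kappa)^2 .
$$
On the other hand $\la\psi|H|\psi\ra\le E_0$. By the min-max principle, $H$ has a simple
ground state, and the rest of its spectrum in this sector lies at or above
$E_0+2\omega-\eta\alpha_2$. The component of $\psi$ orthogonal to that ground state thus
has norm at most $\eta\alpha_1/(2\omega-\eta\alpha_2)$. This gives the sum in
Eq. (\ref{F}).

\end{document}
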